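\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\begin{document}
\title{The minimum number of hamiltonian cycles\\ in planar 4-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{125mm}
{\bf Abstract.} We prove that, for large $n$, every planar 4-connected $n$-vertex graph has at least $2(n-2)(n-4)$ hamiltonian cycles. Equality holds only for the double wheel; every other such graph has at least $\frac94n^2$. This extends the bound conjectured by Hakimi, Schmeichel, and Thomassen for triangulations to all large planar 4-connected graphs, for which the best published bound is linear. The main step is a structure theorem: a planar 4-connected graph with $O(n^2)$ hamiltonian cycles consists, up to $o(n)$ vertices, of long pieces of double wheels.
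\end{minipage}
\end{center}

\section{Introduction}

We write $h(G)$ for the number of hamiltonian cycles of a graph $G$. Tutte~\cite{Tu56} proved that $h(G)\ge1$ if $G$ is planar and 4-connected. Work on counting these cycles has concentrated on triangulations. Hakimi, Schmeichel, and Thomassen~\cite{HST79} observed that the \emph{double wheel}, the join of $C_{n-2}$ and $\overline{K_2}$, has exactly $2(n-2)(n-4)$ hamiltonian cycles. They conjectured that every other 4-connected $n$-vertex triangulation has more. Brinkmann, Souffriau, and Van Cleemput~\cite{BSV18} proved a linear lower bound. Liu, Wang, and Yu~\cite{LWY22} proved a quadratic one, with a constant below $10^{-16}$. Exponential bounds hold when there are few separating 4-cycles~\cite{AAT20,LQ22}.

These arguments use triangular faces to modify a cycle or to delete edges. A planar 4-connected graph may have only eight triangles and no removable edge. For this class Brinkmann and Van Cleemput~\cite{BV21} obtained a linear bound, and Lo and Zamfirescu~\cite{LZ} asked how the counting problems for triangulations behave in it.

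\begin{problem}
Which planar $4$-connected $n$-vertex graphs have the fewest hamiltonian cycles?
\end{problem}

We answer this for large $n$.

\begin{theorem}\label{main}
For all sufficiently large $n$, every planar $4$-connected $n$-vertex graph other than the double wheel has at least $\frac94n^2$ hamiltonian cycles. Hence the minimum is $2(n-2)(n-4)$, and only the double wheel attains it.
\end{theorem}

A \emph{strip} with \emph{hubs} $\xi,\eta$ is a path whose vertices have degree 4 and are adjacent to both $\xi$ and $\eta$. It is \emph{long} if it has at least $n^{1/20}$ vertices.

\begin{theorem}\label{structure}
If $G$ is a planar $4$-connected $n$-vertex graph with $h(G)=O(n^2)$, then all but $o(n)$ of its vertices lie in long strips.
\end{theorem}

Throughout, $G$ is a plane 4-connected graph on $n$ vertices. Its \emph{radial graph} $\Gamma$ has the vertices and faces of $G$ as \emph{nodes}, and joins each vertex to its faces. We write $\nu$ for the cyclomatic number. In Ramsey-type arguments, \emph{bounded} means bounded in terms of the parameters already fixed, and \emph{large} or \emph{many} means exceeding any required bound of this kind.

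Section~2 sets up a way of counting Tutte paths. Section~3 reduces the problem essentially to bounded treewidth. Section~4 shows that a cycle can be varied inside any large region with a small boundary. Theorem~\ref{structure} is proven in Sections~5 and~6, and Theorem~\ref{main} in Section~7. We close with some notes.

\section{Tutte paths in patches}

We use the following extension of a theorem of Thomassen~\cite{Th83}.

\medskip\noindent\textbf{Theorem A} (Sanders~\cite{Sa97}). \emph{Let $D$ be a $2$-connected plane graph with outer cycle $C$, let $e\in E(C)$, and let $x\ne y$ be vertices. There is an $xy$-path $P$ through $e$ such that each component of $D-V(P)$ has at most three neighbours, and at most two if it meets $C$.}

\medskip\noindent Taking $x,y$ adjacent gives a cycle with this property through $e$ and any second edge.

A \emph{frame} is a plane graph $K$ in a closed disc. The vertices on the boundary circle are \emph{terminals}, and the others are \emph{inner}. Two terminals $x,y$ are the \emph{ends}, and the other terminals are \emph{apices}. The graph $K^\circ$ obtained by deleting the apices must contain an $xy$-path. Such a path $P$ is a \emph{Tutte path} if every component of $K^\circ-V(P)$ has at most three neighbours in $K$. Let $t(K)$ be the number of Tutte paths.

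The frame is \emph{firm} if every non-empty set of inner vertices has at least four neighbours. Its Tutte paths are then the hamiltonian $xy$-paths of $K^\circ$. The \emph{chain} of $K$ is the union of the blocks of $K^\circ$ containing an edge of an $xy$-path. It is bounded by two $xy$-paths.

A \emph{patch} is a frame with terminals $x,\alpha,\beta,y,\gamma$ in this cyclic order. The boundary path facing $\alpha,\beta$ is its \emph{top}, and the other is its \emph{base}. A \emph{lens} has terminals $x,\alpha,y,\gamma$. We freely add \emph{dummy} apices and edges at apices, since this only strengthens the Tutte condition. Thus every frame with at most two apices is a patch.

\begin{lemma}\label{exist}
Every patch has a Tutte path. In a lens, every boundary edge of the chain lies on a Tutte path. In particular, a lens whose chain is not a path has at least two.
\end{lemma}

\begin{proof}
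By planarity the top has a vertex $u$ such that $\alpha$ is attached to the chain only between $x$ and $u$, and $\beta$ only between $u$ and $y$. Apply Theorem~A in each block, passing through $u$. A left-over component that meets the boundary of the chain has at most two neighbours in $K^\circ$ and is adjacent to at most one apex. One that misses the chain has at most one neighbour in it and lies on one side of it. The others have at most three neighbours. In a lens $u$ is not needed, so we may prescribe any boundary edge instead.
\end{proof}

Let $\alpha$ be an apex next to $x$ on the circle. Let $Q$, from $x$ to $u\ne y$, be an initial segment of the boundary path facing $\alpha$, and join $\alpha$ to all of $Q$. To \emph{walk} along the \emph{trail} $Q$ is to contract $Q-u$ to a new apex $\alpha'$ in the place of $x$, and to make $u$ an end, placed between $\alpha'$ and $\alpha$. Components hanging between $Q$ and $\alpha$ are deleted. So is $\alpha$, if it has no inner neighbour left. We only walk when the result $K'$ is a frame. The next lemma is the rerouting argument of~\cite{Tu56,Th83,TY94}.

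\begin{lemma}\label{walk}
For each Tutte path $P'$ of $K'$ there are \emph{absorbing} patches such that every choice of Tutte paths in them gives a different Tutte path of $K$ ending with $P'$.
\end{lemma}

\begin{proof}
Let $B$ be a left-over component adjacent to $\alpha'$. It is not adjacent to $\alpha$, since $P'$ separates $\alpha$ from $\alpha'$. It has at most two neighbours outside $Q-u$. Its \emph{span} is the shortest subpath of $Q$ containing its other neighbours. By planarity, maximal spans are edge-disjoint.

For a maximal span $Q[a,b]$ with $a\ne b$, take $B$, the span, and everything enclosed between them. Add $\alpha$ and the at most two further neighbours of $B$ as apices. This is a patch with ends $a,b$, and it contains all neighbours of its inner vertices. Replace the span by a Tutte path of this patch. Every remaining component lies in such a patch or has as many neighbours in $K$ as in $K'$.
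\end{proof}

In all our patches, a connected set $B$ of inner vertices with at most three neighbours is adjacent to an apex. We may \emph{reduce} it: delete $B$ and join its neighbours pairwise. A Tutte path of the smaller patch is one of $K$, unless it uses a new edge $pq$. In that case we replace $pq$ by a Tutte path of the lens on $B$ with ends $p,q$, whose second apex is a dummy. Repeated reduction ends in a firm patch, the \emph{core}, and $t(K)$ is at least the number of Tutte paths of the core.

Now let $K$ be a firm patch with $K^\circ$ 2-connected and $xy\notin E(K)$. Choose an inner vertex $u$ as in the proof of Lemma~\ref{exist}, the \emph{corner}. It divides the top into $T_\alpha$ and $T_\beta$. Join $\alpha,\beta,\gamma$ to all of $T_\alpha$, $T_\beta$ and the base, respectively. Order the base from $x$ to $y$. Let $p$ be the last base vertex on an inner face of $K^\circ$ meeting $T_\alpha-u$, and $p'$ the first on one meeting $T_\beta-u$. Call $K$ \emph{ready} if $p\le p'$. The \emph{left family} consists of the Tutte paths obtained by walking along $T_\alpha$, and the \emph{right family} is defined symmetrically.

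\begin{lemma}\label{ready}
{\rm(i)} In a ready patch the two families are disjoint.

{\rm(ii)} A firm patch with an inner vertex that is not ready has an edge $xy$, or has a cut vertex of $K^\circ$, or splits into smaller firm patches $K_x,K_0,K_y$, possibly trivial, whose Tutte paths concatenate. In the last case $K_0$ has only the apices $\alpha,\beta$, its ends share a face with a base vertex, and $K_x$ or $K_y$ contains an inner base vertex of $K$.
\end{lemma}

\begin{proof}
(i) Here $p$ is inner. Suppose that after the walk along $T_\alpha$ it is left over. Its component is adjacent to $\gamma$ and, by firmness, to the trail. So it has only one more neighbour. This neighbour is a later base vertex sharing a face with the trail, contrary to the choice of $p$. Hence $p$ follows $u$ in the left family. Since $p\le p'$, the same argument shows that $p$ precedes $u$ in the right family.

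(ii) Let $p>p'$, and let $b\in T_\alpha-u$ and $b'\in T_\beta-u$ share faces with $p$ and $p'$, respectively. If $p=y$, then $b\neq x$ by firmness. The curve through $b$ and $y$ then gives $K_x$ with terminals $x,\alpha,b,y,\gamma$, and $K_0$ with terminals $b,\alpha,\beta,y$. The case $p'=x$ is symmetric. Otherwise the curves $bp$ and $b'p'$ cross, so the four vertices lie on one face, and $p'p$ is an edge by firmness. Cut along curves in this face to $b$, $b'$ and $p'p$. This gives $K_x$ with terminals $x,\alpha,b,p,\gamma$, the symmetric $K_y$, and $K_0$ with ends $b,b'$. Inner vertices keep all their neighbours, so the parts are firm.
\end{proof}

By deleting $xy$, passing to blocks and splitting, any firm patch decomposes into ready parts and parts without inner vertices.

\begin{lemma}\label{arm}
Let $K$ be a firm patch. Let $v_1,\dots,v_r$ be vertices off the top. Let $Q_1,\dots,Q_{r-1}$ be disjoint paths in $K^\circ$, each from a neighbour of $\alpha$ to a neighbour of $\beta$, such that $Q_i$ separates $v_i$, on the side of the base, from $v_{i+1}$. Then $t(K)\ge2^{r/10-2}$.
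\end{lemma}

\begin{proof}
We pass to smaller firm patches with the same apices $\alpha,\beta$. Each operation cuts along vertices within three faces of the base, so it loses at most five of the $v_i$.

Deleting $xy$ or a trivial block loses none. Discarding a 2-connected block away from the corner gains a factor 2 by Lemma~\ref{exist}. After a split we pass to $K_0$, which is firm without $\gamma$. If such a patch splits again, then $K_x$ or $K_y$ is a firm lens with an inner vertex not adjacent to $\alpha$ or $\beta$. This lens is not a path, so we gain a factor 2. It remains to gain a factor 2 when $K$ is ready.

Let $b\in T_\alpha-u$ share a face with $p$. Split off the firm patch with terminals $x,\alpha,b,p,\gamma$, so that $b$ becomes an end. Let $y$ walk along the base to $p$. Then let $p$ walk back along the new apex as far as that apex has neighbours. By the choice of $p$, this second trail avoids $T_\alpha-u$ and ends on $T_\beta$. The result is a patch with apices $\alpha,\beta$ and the second trail, and we take its core.

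Every Tutte path of this core contains $u$. So in all resulting paths of $K$ the base vertices from $p$ onwards follow $u$. In the mirror construction the base vertices up to $p'$ precede $u$. As $p\le p'$, the two families are disjoint.
\end{proof}

\section{Many cycles from large treewidth}

A \emph{$\tau$-spot} of a firm patch is a connected subgraph on inner vertices with treewidth at least $\tau$. We always take $\tau\ge20$.

\begin{lemma}\label{track}
Let $K$ be ready. There are smaller ready patches $J_1,\dots,J_k$ such that the left family has at least $\prod t(J_i)$ members, and every $\tau$-spot $S$ avoiding $T_\alpha$ leaves a $(\tau-7)$-spot in some $J_i$. Unless $S$ contains a terminal of $J_i$, it leaves a $\tau$-spot, which is adjacent to $\beta$ or $\gamma$ whenever $S$ is. The same holds, for all spots and apices, for the ready parts of any firm patch.
\end{lemma}

\begin{proof}
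A member of the family is chosen in stages. We choose a path in the core of $K'$, then in the cores of the lenses replacing the new edges it uses, and so on, and finally in the absorbing patches. All these patches are firm, and we decompose them into ready parts. Each part is determined by the earlier choices, and different runs give different paths. So the number of paths is at least the minimum, over all runs, of the product of the numbers of choices. Fix a run attaining this minimum.

Each reduction induces a separation of $S$ of order at most two. We follow a side which, with the new edge added, has treewidth at least $\tau$. This leads to one of the firm patches. There $S$ has either kept its treewidth and its adjacencies to apices, or contains a terminal. In both cases its inner vertices carry a bramble~\cite{ST93} of order at least $\tau-1$.

A part has at most five terminals, and a split uses at most three more vertices. Hence whenever the inner vertices of a part contain an element of the bramble, so do those of one of its subparts. We end in a ready part whose inner vertices contain all elements avoiding its terminals. By connectivity, $S$ either lies entirely inside it or contains a terminal.
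\end{proof}

\begin{lemma}\label{thick}
For every $e\ge0$ there are $\tau,\lambda$ such that every firm patch with $s$ disjoint $\tau$-spots has at least $(1+s/\lambda)^e$ Tutte paths.
\end{lemma}

\begin{proof}
This is trivial for $e=0$. Assuming it for $e$, we prove it for $e+(e+2)^{-2}$, which suffices. Put $\delta_2=1$, $\delta_1=1/(e+2)$ and $\delta_0=\delta_1^2$. Then
\[(1-\delta_j)(e+\delta_{j+1})\ge e+\delta_j\qquad(j=0,1).\]
Fix $\tau'$ so large that deleting the vertices of one face from a $\tau'$-spot leaves a $(\tau+7)$-spot. This is possible by the planar grid theorem~\cite{RST94}.

For $j=2,1,0$ in turn we show the following. If $s$ disjoint $\tau'$-spots are all adjacent to $j$ fixed apices, then $t(K)\ge f(s):=(1+s/\lambda_j)^{e+\delta_j}$. As $f(a+b)\le f(a)f(b)$, Lemma~\ref{track} reduces this to showing $t(K)\ge f(s+5)$ for ready $K$. We use induction on the size of $K$. Since $t(K)\ge2$ and $\lambda_j$ is as large as we wish, we may assume that $s$ is large and that $f(s+5)\le\varepsilon s^{e+\delta_j}$ for a small $\varepsilon$.

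If the fixed apices are $\alpha$ and $\beta$, Lemma~\ref{arm} applies. So assume by symmetry that $\alpha$ is not fixed, and let $d$ of the spots meet $T_\alpha$. If $j=2$, then $d\le2$ by planarity. If $d>2s^{1-\delta_j}$, then $j<2$, and the case $j+1$ applied to these $d$ spots gives $t(K)=\Omega(s^{e+\delta_j})$.

Otherwise the left family has at least $f(s-d)$ members, by Lemma~\ref{track} and induction. The right family has $\Omega(s^e)$ members, by the choice of $\tau'$, Lemma~\ref{track} and the hypothesis for $e$. Finally,
\[f(s+5)-f(s-d)=O\big(\tfrac{d+5}{s}f(s+5)\big)=O(\varepsilon s^e).\qedhere\]
\end{proof}

\section{Many cycles in caps}

A \emph{cap} is a 2-connected plane graph $D$ with a \emph{root} edge $xy$ on its outer cycle $C$, such that every non-empty vertex set avoiding $C$ has at least four neighbours. A cycle through the root is \emph{good} if each left-over component has at most two neighbours. Good cycles correspond to the Tutte paths of $D-xy$ with one apex joined to $C$. We write $t(D)$ for their number. By Theorem~A, every edge lies on a good cycle.

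The graph $G$, with any face outside, is a cap whose good cycles are hamiltonian. The graph $G-v+xy$, for consecutive neighbours $x,y$ of $v$, is a cap whose good cycles give hamiltonian cycles through $xvy$.

Write $C=c_0\dots c_\ell$ with $c_0=x$ and $c_\ell=y$. Let $Z$ be a 2-connected subgraph avoiding $C$. Choose $i<\ell$ maximal such that $D-\{c_0,\dots,c_{i-1}\}$ has two disjoint paths from $\{c_i,y\}$ to $Z$. By Menger's theorem there is a vertex $p$ such that $\{c_i,p\}$ separates $Z$ from the rest of $C$ in this graph; if $i=\ell-1$, take $p=y$. Add the root $c_ip$ to the separated part. The block containing $Z$ is a cap $D'$. We call the passage to $D'$ an \emph{$x$-step} towards $Z$, \emph{ending} at $c_i$. A \emph{$y$-step} is its mirror image.

Every good cycle of $D'$ extends to one of $D$. Indeed, walk from $c_0$ to $c_i$ and follow the given path from $c_i$ to $p$. What remains is a patch with ends $p,y$ in which $c_i$ is an apex. Now use Lemmas~\ref{exist} and~\ref{walk}. Note that the outer cycle of $D'$ consists of vertices sharing a face with the trail.

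There are three disjoint paths from $Z$ to $C$. The $x$-step and the $y$-step both reach the end of the middle one. Hence:
\begin{itemize}
\item[$(\dagger)$] The end $c_j$ of the $y$-step lies on the trail of the $x$-step. After the $y$-step, $c_j$ follows the path from the smaller cap. After the $x$-step, it precedes that path or is not on the good cycle.
\end{itemize}

A cap derived from $G$ \emph{encloses} a face $f$ if its inner face at the root is what remains of $f$. After an $x$-step from such a cap, the outer cycle runs along $f$ at most in a final segment. If it does, walk up to this segment and pass to the block containing $Z$, treating the other blocks by Lemma~\ref{exist}. A new root drawn through $f$ gives a cap enclosing $f$ again. We call the whole operation, and its mirror image, a \emph{round}. In a round the trails advance a bounded distance in $\Gamma-f$.

\begin{lemma}\label{unb}
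For every $M$, every cap with sufficiently large $\nu$ has more than $M$ good cycles.
\end{lemma}

\begin{proof}
Take the least $M$ for which this fails, and a cap $D$ with $t(D)\le M$ and $\nu(D)$ large. As every edge lies on a good cycle, degrees are at most $2M$. For the same reason, only a cycle has a single good cycle.

\smallskip\noindent\emph{Claim 1. Every such $D$ is a subdivision of a $3$-connected graph.}
Otherwise $D$ has a separation of order two with a cycle on each side. Replacing either side by a path of length two gives caps $D_1,D_2$ that are not cycles. Some good cycle of the part with the root uses the new path, so $t(D)\ge t(D_1)+t(D_2)-1$. Thus $t(D_1),t(D_2)<M$, and $\nu(D)$ is bounded.

We suppress the vertices of degree 2 and put $I=D-V(C)$.

\smallskip\noindent\emph{Claim 2. The blocks of $I$ have bounded $\nu$.}
Otherwise take both steps towards such a block $Z$. Each of the two caps has $M$ good cycles. By Claim~1, these all contain a fixed vertex of degree at least 3 in $Z$. Now $(\dagger)$ gives $t(D)\ge2M$.

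\smallskip\noindent\emph{Claim 3. The inner faces have bounded length.}
Let $f$ be a large face. Consider a vertex of $f-C$ whose other faces all avoid $C$. It has all its at least four edges in one block of $I$, and adjacent such vertices lie in the same block. So by Claim~2, many vertices of $f$ lie on other faces that meet $C$. Since degrees are bounded and $D$ is 3-connected, we find many disjoint faces $g_1,\dots,g_r$, where $g_k$ contains $w_k\in f-C$ and $a_k\in C$. We may assume that they occur in order, and that the region between $g_1$ and $g_r$ contains neither the root nor a vertex of $f\cap C$.

Suppose first that $f$ avoids $C$. For $2\le q\le r-2$, let $x$ walk to $a_q$ and $y$ to $a_{q+1}$. The result is a patch, and each of its Tutte paths contains $w_1$ or $w_r$. Indeed, otherwise the component containing the other arc of $f$ would be adjacent to both trails and to two vertices of the path. In a good cycle the subpaths from $a_q$ to $a_{q+1}$ are internally disjoint for different $q$. So each cycle serves at most two values of $q$, and $t(D)\ge(r-3)/2$.

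Otherwise, by symmetry, let $y^*$ be the first vertex of $f$ after $a_r$ on $C$. Call a firm lens with terminals $x',\alpha,y^*,\sigma$ \emph{$k$-long} if it contains the last $k$ faces $g_i$, and from there on its base runs along $f$ without inner neighbours of $\sigma$. Let $y$ walk along $C$ to $a_2$. In the resulting lens, $w_4,\dots,w_r$ lie in a component hanging from the chain at one vertex of $f$. Take a Tutte path through this vertex. The absorbing patch of the component is an $(r-4)$-long lens.

It remains to show that a $k$-long lens has at least $k/4$ Tutte paths. Pass to its last block. Both boundary edges at $x'$ then lie on Tutte paths. Let $x'$ walk along the base to the last inner neighbour of $\sigma$, and add a dummy apex $\gamma$ along the rest of the base. In the resulting patch let $y^*$ walk along $\alpha$ to the corner, which is an inner vertex by firmness. Then take a Tutte path.

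All but the first few $w_i$ are separated from its ends by a cut vertex, so they lie in one left-over component. This component is adjacent to $\gamma$ and to the last trail, so it has just one more neighbour. Its absorbing patch, without $\gamma$, is a $(k-4)$-long lens. Varying only the path in this lens gives Tutte paths with a common first edge. The other boundary edge at $x'$ gives one more, and induction proves the claim.

\smallskip
Now degrees and inner faces are bounded. If $C$ is large, some $z\in C$ is separated from the root by many disjoint paths joining the two halves of $C$. Each has a vertex off $C$, as $C$ has no chord. Then $D-xy$ with corner $z$ is a firm patch, and Lemma~\ref{arm} gives $t(D)>M$. So $C$ is bounded. Every cut vertex of $I$ lies on a face meeting $C$, so $I$ has boundedly many blocks. By Claim~2, $\nu(D)$ is bounded, a contradiction.
\end{proof}

The \emph{trace} of a cycle on a subgraph is its set of edges in that subgraph.

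\begin{lemma}\label{local}
For all $w,N$ there is an $m$ with the following property. Let $R$ be a subgraph of a cap $D$, not containing the root, with $\nu(R)\ge m$ and with at most $w$ vertices incident with edges outside $R$. Then the good cycles of $D$ have more than $N$ traces on $R$.
\end{lemma}

\begin{proof}
Mark $R$, $C$ and the root. The statement that the graph is a cap whose good cycles have at most $N$ traces on $R$ is expressible in monadic second-order logic. For any such sentence, the marked graphs with $w$ boundary vertices fall into finitely many classes whose members are interchangeable under gluing~\cite[Lemma~3.2]{Meta}. So if the statement holds, we can replace the part outside $R$ by one of bounded size and keep it true. The new cap has $\nu\ge m$ and boundedly many good cycles. For large $m$ this contradicts Lemma~\ref{unb}.
\end{proof}

\section{Many cycles in channels}

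A \emph{channel} between nodes $\xi,\eta$ of $\Gamma$ is a family of internally disjoint $\xi\eta$-paths in $\Gamma$ of bounded length. The regions between consecutive paths are its \emph{gaps}. The \emph{side} of a face is its vertex set. The side of a vertex is the union of the sides of its faces. A vertex on neither side is \emph{free}. A \emph{$k$-crosscut} is a curve from $\xi$ to $\eta$ that otherwise meets $G$ in exactly $k$ vertices. By 4-connectivity, at most two faces are incident with both $\xi$ and $\eta$, and we discard the corresponding gaps.

The next lemma follows the standard proof of uniform quasi-wideness~\cite{NO12}.

\begin{lemma}\label{merid}
Let $A\subseteq V(G)$. Suppose that for every $A'\subseteq A$ and every node $\xi$, some vertex is within distance $\rho$ in $\Gamma-\xi$ of at least $\delta|A'|-1$ elements of $A'$. Then some channel has $\Omega(|A|^c)$ gaps containing elements of $A$, where $c=c(\rho)>0$.
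\end{lemma}

\begin{proof}
Take a breadth-first tree of depth $\rho$ that reaches $\delta|A|-1$ elements. It has a node $\xi$ joined to polynomially many elements by paths that are disjoint apart from $\xi$. Repeat this for these elements in $\Gamma-\xi$, obtaining $\eta$. Each path meets boundedly many paths of the other family. So for a constant fraction of the elements, the unions of their two paths are disjoint apart from $\xi,\eta$. Each union contains a $\xi\eta$-path, and we keep every third one.
\end{proof}

\begin{lemma}\label{wide}
If $\ell$ gaps of a channel contain free vertices, then $h(G)\ge2^{\Omega(\sqrt\ell)}$.
\end{lemma}

\begin{proof}
A part of the channel between two 1-crosscuts that contains a cycle is a firm lens with apices $\xi,\eta$. A fixed hamiltonian cycle has at most four edges at $\xi,\eta$, so it traverses all but four of these parts from end to end. By Lemma~\ref{exist}, $k$ such parts give $2^{k-4}$ cycles.

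We may therefore pass to a run of gaps without 1-crosscuts, $\Omega(\sqrt\ell)$ of which contain free vertices. Divide it at a middle path into two halves, each with half of these gaps. Let $Z$ be a cycle avoiding $\xi,\eta$ at the far end of the right half. It suffices to derive a patch in which most of one half stretches between $\alpha$ and $\beta$. Lemma~\ref{arm} then applies to its core.

Suppose $\xi$ is a vertex. Root $G$ at an edge in the middle, with $y=\xi$. Take $x$-steps towards $Z$ until $\eta$ has been contracted or, if it is a face, has merged with the outer face. This takes boundedly many steps, so it affects boundedly many gaps. Throughout, $\xi$ remains an end.

The other end now lies at the entrance of one half. Let $B$ be the block of the cap minus $\xi$ containing most of that half. Reach $B$ by a Tutte path of a lens, arriving at $p$. Let $z\ne p$ be the first neighbour of $\xi$ in $B$ from the entrance. The required patch is $B$ with ends $p,z$ and with $\xi$ and the last trail as apices. Its Tutte paths are completed by the edge $z\xi$.

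Now suppose $\xi$ and $\eta$ are faces. Start with a cap enclosing $\xi$, rooted in the middle, with $x$ on the left. Perform rounds beginning with $x$-steps, until a trail is about to meet $\eta$. If it is the trail of a step, complete the step. The root then lies at the entrance of the right half, whose two sides are on the outer cycle. Choosing the corner beyond this half gives the patch.

Otherwise the trail runs from right to left. Stop it at its first vertex $c$ on $\eta$. Split $c$ in two along a curve from the outer face to $\eta$. The copy on the side of $y$ is an end, and the other copy is the apex $\beta$. The old apex is $\alpha$, and the new trail is $\gamma$. This is the required patch, and its Tutte paths are Tutte paths before the splitting.
\end{proof}

A part of a channel without free vertices and 1-crosscuts is a \emph{ladder}. It consists of paths $A$ and $B$, on the sides of $\xi$ and $\eta$, joined by \emph{rungs}. Every vertex has a rung, and has at least two unless it is adjacent to a vertex $\xi$ or $\eta$.

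If all vertices have at least two rungs, then by planarity the ladder is the square of a path $v_1v_2\cdots$. We call it a \emph{zigzag}. A hamiltonian cycle containing $v_1v_2v_3$ continues by segments $v_iv_{i+1}$ and $v_iv_{i+2}v_{i+1}v_{i+3}$. So among any few consecutive vertices it can be switched between $v_iv_{i+1}v_{i+2}v_{i+3}$ and $v_iv_{i+2}v_{i+1}v_{i+3}$.

\begin{lemma}\label{ladder}
If $G$ has a ladder with $L$ disjoint rungs, then $h(G)=\Omega(L^{2.7})$.
\end{lemma}

\begin{proof}
We measure length by disjoint rungs. An edge $bb'$ of $B$ can be replaced by a path through an interval of $A$, from a neighbour of $b$ to a neighbour of $b'$. Starting at any vertex of $A$, we can cover successive intervals in this way, using distinct edges of $B$. Each time we stop at the first neighbour of $b'$, or at the second if there is one. A vertex with two rungs can form an interval by itself. So at any stage we can continue until the next vertex is adjacent to $\xi$.

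Suppose a hamiltonian cycle of $G-\xi$ runs along both $A$ and $B$. We can then \emph{insert} $\xi$: it replaces the part of $A$ between two of its neighbours, and $B$ covers this part as above.

Suppose first that some section of length $L^{0.1}$ has no neighbour of $\eta$. If $\xi$ has no neighbour in its first or in its last third, that third is a zigzag. Theorem~A and the switches then give exponentially many cycles in $L^{0.1}$. Otherwise, in $G-\xi$, replace $A$ and $B$ in the section by two edges. Apply Theorem~A to these edges, with the face that contained $\xi$ outside. Only their ends have lost neighbours other than $\xi$, so we get a hamiltonian cycle of $G-\xi$ along $A$ and $B$. When inserting $\xi$, each interval has two possible ends, so again we get exponentially many cycles.

By symmetry, we may now assume that $\xi$ and $\eta$ have neighbours in every section of length $L^{0.1}$. Take a neighbour $b$ of $\eta$ in the first third of the ladder, its first rung $ab$, and a rung $a'b'$ at the end of the second third. In $G-\xi$, replace $A[a,a']$ by an edge $aa'$, and the path $\eta\,B[b,b']$ by an edge $\eta b'$. Theorem~A gives a cycle through both edges.

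Apart from their ends, only the predecessor $b^-$ of $b$ has lost a neighbour other than $\xi$. So any left-over component contains $b^-$. It lies inside the cycle, so it is a subpath of $B$ with at most three neighbours. If $\eta$ is one of them, then all its vertices have one rung, to the same vertex, and are adjacent to $\eta$. We put the subpath between $\eta$ and $b$. Otherwise the component is $b^-$ alone, with rungs to two consecutive vertices of $A$. The cycle uses the edge between these, and we put $b^-$ into it.

Thus $G-\xi$ has a hamiltonian cycle that runs along $A$ and $B$ in the middle third and has an edge at $\eta$ close to $b$. There are $\Omega(L^{0.9})$ well separated choices of $b$, and $\Omega(L^{1.8})$ ways to insert $\xi$.
\end{proof}

Call a vertex \emph{$(\delta,\rho)$-anchored} if, for every other node $\xi$, at least $\delta n$ vertices lie within distance $\rho$ of it in $\Gamma-\xi$.

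\begin{lemma}\label{anch}
If $h(G)=O(n^2)$, then for fixed $\delta,\rho$ only $o(n)$ anchored vertices lie outside long strips.
\end{lemma}

\begin{proof}
Call the vertices outside long strips \emph{bad}. Consider a maximal part of a channel without free vertices. It is a chain of blocks. As in Lemma~\ref{wide}, $O(\log n)$ of its blocks are not edges. By Lemma~\ref{ladder}, each of these has fewer than $n^{0.8}$ disjoint rungs. So the part is covered by $O(n^{0.8}\log n)$ strips and single vertices, and it contains $O(n^{0.86})$ bad vertices. There are polynomially many such parts.

If $\Omega(n)$ anchored vertices are bad, choose $n^{0.1}$ of them at random. With positive probability, every such part contains boundedly many of them. By averaging, the chosen set satisfies the hypothesis of Lemma~\ref{merid}. The resulting channel has $n^{\Omega(1)}$ gaps with free vertices, contradicting Lemma~\ref{wide}.
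\end{proof}

\section{Many cycles outside channels}

Assume $h(G)=O(n^2)$, and fix $\varepsilon>0$. Delete an edge of $G$ and put dummy apices in its two faces; this gives a firm lens. So Lemma~\ref{thick} with $e=6$ yields a $\tau$ such that $G$ has fewer than $\sqrt n$ disjoint subgraphs of treewidth at least $\tau$. By the planar grid theorem, $G$ has treewidth $O(n^{1/4})$. Hence some set $X_0$ of $O(n^{3/4})$ vertices meets all such subgraphs~\cite{RS86}.

Given $m$, take a tree-decomposition of $G-X_0$ of width less than $\tau$. Choose $O(n/m)$ bags, closed under lowest common ancestors, and let $X$ be their union with $X_0$. We can do this so that each component of $G-X$ has at most $m$ vertices and at most $2\tau$ neighbours outside $X_0$. By planarity there are at most $2|X|$ components, and at most $2|X_0|$ of them have three neighbours in $X_0$.

Thus, given $m_0$ and taking $m$ large, all but $\varepsilon n/4$ vertices lie in components $W$ with
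\[m_0\le|W|\le m\qquad\text{and}\qquad|N(W)|\le w:=2\tau+2.\]
The edges incident with such a $W$ form a \emph{region} $R$. We take $m_0$ large in terms of $w$.

The trace of a hamiltonian cycle on $R$ consists of paths through $W$ with ends in $N(W)$. Its \emph{pattern} is the set of their pairs of ends. The cycle is \emph{rich} in $R$ if some other system of paths covering $W$ has the same pattern, and \emph{poor} otherwise. Traces with equal patterns can be exchanged, independently in different regions. The number of poor traces on $R$ is at most a constant $\pi=\pi(w)$.

Let $R,R'$ be regions at large distance in $\Gamma-\xi$ for some node $\xi$. Put $R''=R'-\xi$ if $\xi$ is a vertex, and $R''=R'-V(\xi)$ if it is a face. Then $\nu(R'')$ is large, unless $\xi$ is a face and $R'$ contains a large zigzag along $\xi$. For a vertex $\xi$ this follows from the degrees. For a face, $G-V(\xi)$ is 2-connected and each vertex of $\xi$ has two neighbours in it. So if $\nu(R'')$ is bounded, then $R''$ contains a large path of vertices of degree 2 in $G-V(\xi)$. With the adjacent segment of $\xi$ this path forms a zigzag. In this exceptional case we put $R''=R'$ instead, and we consider it only when $R$ also contains a zigzag along $\xi$. All steps below go towards a fixed cycle $Z\subseteq R''$.

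\begin{lemma}\label{prefix}
There is a cap containing $R''$, derived from $G$ by walks inside $W$, with the following property. Whenever a good cycle contains an edge of $R'$, all its extensions to $G$ are rich in $R$.
\end{lemma}

\begin{proof}
If some vertex has more than $2\pi$ edges in $R$, one of them lies in no poor trace. Root $G$ at this edge, with an outer face other than $\xi$. If $R$ contains a large zigzag, take $G-v_2+v_1v_3$; the switches make all cycles rich. If the zigzag runs along $\xi$, we use this option with $v_1,v_3$ on $\xi$, so that the cap encloses $\xi$. From now on degrees in $R$ are bounded and there is no large zigzag.

Suppose that for some node $f$, a ball of large radius in $\Gamma-f$ lies inside $W$. A vertex $f$ has few edges in $R$ and can be avoided by shrinking and moving the ball. So $f$ is a face. Root $G$ near the centre, enclosing $f$ if $f$ comes close to the centre. Perform $d$ rounds, or plain steps if $f$ is not involved, each in either version. This gives $2^d$ caps.

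For a poor extension, record its trace, the order and directions of its paths, and the position among them of an edge of $R'$ on the innermost path. There are boundedly many records. By $(\dagger)$, applied at the first round where two sequences differ, each record belongs to at most one cap. So for large $d$ some cap has no poor extension.

If there is no such ball, then Lemma~\ref{merid} applies with $\delta=1/w$. It gives a channel between two faces $f,g$ with many consecutive gaps inside $W$. Of three disjoint paths from $Z$ to this run, two arrive at the same end, say the right one. Given a segment of $f$, walk along it and draw the root through $f$ between its ends. This gives a cap enclosing $f$. We distinguish two cases.

\emph{There is a large run of gaps without $2$-crosscuts.} Fix a vertex $c$ of $f$ at its left. For each $z$ on $f$ further right, use the segment from $y=c$ to $x=z$, and take an $x$-step. Its trail returns towards $c$ and avoids $g$. Consider a curve that stops the step, or that bounds a component absorbed by the trail and reaching beyond $z$. It passes through $f$ and at most five vertices. So it stays within boundedly many gaps, unless it crosses $g$ to a common vertex of $f$ and $g$. In that event it encloses $R'$, by the choice of the right end, and so it does not bound a left-over component.

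Thus every extension leaves $c$, goes as far as $z$ up to boundedly many gaps, and returns close to $c$. A trace is therefore compatible with boundedly many gaps for $z$. So some $z$ has no poor extension.

\emph{Both $2$-crosscuts and free vertices are frequent.} This is the remaining case, as there is no large zigzag. Use a segment spanning several 2-crosscuts, with $y$ at its right end, and take an $x$-step. The trail cuts through the channel and ends on the right. Every good cycle reaching $R'$ then crosses each later 2-crosscut twice. It covers the part between two such crosscuts by two paths, one joining the vertices on $f$ and one those on $g$.

Choose such a part with a free vertex. Walking along its side on $f$ leaves a lens between the two vertices on $g$. Either the chain of this lens is not a path, or the free vertex hangs from it and is absorbed in a firm lens that is not a path. By Lemma~\ref{exist} the part has two different covers, so the cycle is rich.
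\end{proof}

\begin{lemma}\label{extra}
For every $N$ there is a $\rho$ such that, if $R$ and $R'$ are as above and have distance at least $\rho$ in $\Gamma-\xi$, then at least $N$ hamiltonian cycles are rich in both.
\end{lemma}

\begin{proof}
Starting with the cap of Lemma~\ref{prefix}, we construct caps $D_0,D_1,\dots$ containing $R''$. The vertices on the trails used so far form the \emph{front}. Each operation brings the front a bounded amount closer to $R'$.

Say that $D_k$ \emph{branches} if the end $c_j$ of its $y$-step lies on the first trail of the operation leading to $D_{k+1}$. In that case apply Lemma~\ref{local} to the cap given by the $y$-step. A trace on $R'$ allows only boundedly many traces of a subpath with given ends. So some good cycle of this cap contains an edge of $R'$ and has an extension $H_k$ that is rich in $R'$. By Lemma~\ref{prefix}, $H_k$ is also rich in $R$.

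On the subpath of $H_k$ belonging to $D_k$, the vertex $c_j$ follows an edge of $R'$. In every later $H_{k'}$ it precedes all edges of $R'$ on that subpath, or is not on it. So these cycles are distinct, and it suffices to find $\Omega(\rho)$ branching caps.

If $\xi$ has distance at least $\rho/2$ from $R'$ in $\Gamma$, then so does $R$. We use $x$-steps, all of which branch by $(\dagger)$. In the exceptional zigzag case we use rounds, which also branch.

Otherwise we continue until the front is within distance $2\rho/3$ of $R'$ in $\Gamma-\xi$. The short path from $\xi$ to $R'$ stays away from the front, so
\begin{itemize}
\item[$(*)$] no curve running close to the front separates $\xi$ from $R'$.
\end{itemize}
Call $\xi$ \emph{exposed} if it is a vertex of the outer cycle $C$ other than an end, or a face along which a segment of $C$ runs. While $\xi$ is not exposed we use $x$-steps. If $\xi$ is an end, we name it $y$, and by $(*)$ it remains an end. All these steps branch.

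An exposed $\xi$ divides $C$ into arcs $A_x$ and $A_y$. Suppose $\xi$ is a vertex and the component of $D_k-V(C)$ containing $Z$ has no neighbour on one arc. Then the step along the other arc makes $\xi$ an end. In all other cases we operate as follows.

Let $x$ walk along $A_x$ to $a$. Here $a$ is the last neighbour of that component on $A_x$ if $\xi$ is a vertex, and the first vertex of the segment if $\xi$ is a face. The result is a lens. By $(*)$ it has two disjoint paths from $\{a,y\}$ to $Z$. Now let $a$ walk back along the new apex towards $y$, as far as two such paths exist. Pass to the separated part, exactly as in a step. By $(*)$ this part reaches $\xi$, so what remains outside it is a patch.

The separated part, with a new root, is $D_{k+1}$. Its outer cycle faces two apices, the second trail and the old apex, which meet at $\xi$. A left-over component adjacent to both would contain $\xi$, or the whole segment along $\xi$. Its two neighbours would then contradict $(*)$, for any good cycle containing an edge of $R'$. So all such cycles extend.

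During these operations $A_y$ only shrinks, while $A_x$ advances. Suppose $A_x$ is closer to $R'$ than $A_y$ is, by a sufficiently large constant. We claim that there are two disjoint paths from $Z$ to $A_x$ avoiding the rest of $C$. Otherwise a curve through at most one vertex off $C$ separates $Z$ from $A_x$. By the distance assumption it cannot end on $A_y$. So both its ends are at $\xi$, and it gives a cut of $G$ with at most three vertices.

The two paths show that the $y$-step ends on $A_x$, no later than $a$. So $D_k$ branches. Hence only a bounded part of the advance from $\rho$ to $2\rho/3$ is made without branching.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Suppose $\varepsilon n$ vertices lie outside long strips. Put $\delta=\varepsilon/(8m)$, and let $\rho$ be large. By Lemma~\ref{anch}, at least $4\delta n$ regions $R$ contain a vertex that is not $(\delta,\rho)$-anchored. For each such $R$ there is a node $\xi$ such that all but $\delta n$ regions have distance at least $\rho-O(m)$ from $R$ in $\Gamma-\xi$.

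If no face has large zigzags of $2\delta n$ regions along it, then Lemma~\ref{extra} applies to $\Omega(\delta^2n^2)$ pairs of regions. If a face $\xi$ has, consider only these regions. Zigzag vertices are not in long strips. So all but $o(n)$ of these regions have a non-anchored vertex on $\xi$. The node witnessing this must be $\xi$ itself, as $\xi$ has at least $\delta n$ vertices. Again Lemma~\ref{extra} applies to $\Omega(\delta^2n^2)$ pairs.

We finish by a weighting in the spirit of the counting bases of~\cite{BSV18}. Call two hamiltonian cycles equivalent if they have the same pattern in every region and the same edges outside the regions. Let a class of size $s$ be rich in $k$ regions. Then $s\ge2^k$, so $\binom k2\le2\sqrt s$. Distribute the weight $s$ equally among the $\binom k2$ pairs of these regions. Each of them receives at least $\sqrt s/2$. Hence a pair with $N$ cycles rich in both regions receives at least $\sqrt N/2$ in total. Therefore $h(G)=\Omega(\sqrt N\delta^2n^2)$. Since $N$ is arbitrary, this contradicts $h(G)=O(n^2)$.
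\end{proof}

\section{The minimum}

We need one more known fact.

\medskip\noindent\textbf{Theorem B} (\cite{TY94,Sa96}). \emph{For any vertices $\xi,\eta$ of $G$, every edge on the boundary of the face of $G-\xi-\eta$ that contained $\xi$ lies on a hamiltonian cycle of $G-\xi-\eta$.}

\medskip\noindent If $\xi$ and $\eta$ were in different faces, this follows from the two-face theorem of Thomas and Yu. That theorem gives a cycle through the edge such that each left-over component has at most three neighbours, has at most two if it meets either face, and does not meet both. If they were in the same face, it follows from the Three Edge Lemma. That lemma gives a cycle as in Theorem~A through any three outer edges, and we use two of them to separate the neighbours of $\xi$ from those of $\eta$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $G$ be large, not a double wheel, and with $h(G)\le3n^2$. By Theorem~\ref{structure}, the maximal long strips cover $n-o(n)$ vertices. For a hub $\xi$, let $\ell(\xi)$ be the total order of its long strips. For distinct hubs put $h_{\xi\eta}=\min\{2,h(G-\xi-\eta)\}\ge1$.

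Suppose $h_{\xi\eta}=1$. By Theorem~B, the unique hamiltonian cycle of $G-\xi-\eta$ bounds the face that contained $\xi$ and the face that contained $\eta$. These faces coincide, as $G$ is not a double wheel. So $G-\xi-\eta$ is outerplanar, with both vertices outside. By planarity,
\begin{itemize}
\item[$(\ddagger)$] if $h_{\xi\eta}=1$, then every long strip has exactly one hub in $\{\xi,\eta\}$.
\end{itemize}

Say that a hub is \emph{inserted} in a cycle if its two neighbours are consecutive in one of its long strips. A hamiltonian cycle of $G-\xi-\eta$ uses all but boundedly many edges of each strip with hub $\xi$. So $\xi$ can be inserted in $(1-o(1))\ell(\xi)$ ways, and similarly $\eta$.

Group the hamiltonian cycles of $G$ by their set $T$ of inserted hubs and by the cycle that remains when these are removed. Each of the $h_{\xi\eta}$ chosen cycles of $G-\xi-\eta$ leads to a group with $\xi,\eta\in T$. A group with $|T|=2$ arises from at most one chosen cycle. A group with $|T|\ge3$ has more than $2\sum_{\{\xi,\eta\}\subseteq T}\ell(\xi)\ell(\eta)$ members. So the number of cycles with an inserted hub is at least
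\[(1-o(1))\sum_{\{\xi,\eta\}}h_{\xi\eta}\,\ell(\xi)\ell(\eta)=\big(\tfrac12-o(1)\big)\sum_{S,S'}c(S,S')\,|S|\,|S'|.\]
Here $S,S'$ range over the long strips, and $c(S,S')$ is the sum of $h_{\xi\eta}$ over hubs $\xi$ of $S$ and $\eta\ne\xi$ of $S'$.

By $(\ddagger)$, $c(S,S')=4$ if $S$ and $S'$ have the same hubs, and $c(S,S')\ge5$ if they share exactly one. If they share none, then $c(S,S')\ge4$. Equality there forces every long strip to have the hubs of $S$ or those of $S'$.

Let $\mu n$ be the largest total order of the long strips with a fixed pair of hubs $\xi,\eta$. If $\mu<\frac25$, the last equality case cannot occur. Then
\[h(G)\ge\tfrac12(5-\mu-o(1))n^2\ge(2.3-o(1))n^2.\]

If $\mu\ge\frac25$, the sum above still gives $(2-o(1))n^2$ cycles, and we find more. Take one of two hamiltonian cycles of $G-\xi-\eta$ and orient it. Choose two disjoint edges $uu^+,vv^+$ of it in the strips with hubs $\xi,\eta$. Replace them by $u\xi v$ and $u^+\eta v^+$, or by $u\eta v$ and $u^+\xi v^+$. This gives $(2\mu^2-o(1))n^2$ hamiltonian cycles of $G$ in which neither $\xi$ nor $\eta$ is inserted.

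No other hub is inserted in them either. Otherwise, moving that hub would give $\Omega(n^{2+1/20})$ cycles. So these cycles are new, and $h(G)\ge(2.32-o(1))n^2$. In both cases $h(G)\ge\frac94n^2$ for large $n$.
\end{proof}

\section{Notes}

\noindent\textbf{1.} Some lower bound on $n$ is necessary in Theorem~\ref{main}. The square of the 8-cycle has 29 hamiltonian cycles, while the double wheel of order 8 has 48. Our threshold is not explicit, because of the finiteness argument in Lemma~\ref{local}. In particular, we do not settle the conjecture of~\cite{HST79} for triangulations of moderate order.

\smallskip\noindent\textbf{2.} By Theorem~\ref{structure}, a planar 4-connected graph has $\omega(n^2)$ hamiltonian cycles as soon as a positive fraction of its vertices lie outside long strips. This applies when the maximum degree is less than $n^{1/20}$, and so to 4-regular graphs. Is the number superpolynomial when the degrees are bounded?

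\smallskip\noindent\textbf{3.} We have not optimised the constant $\frac94$. It would be interesting to determine the second smallest number of hamiltonian cycles.

\begin{thebibliography}{99}
\bibitem{AAT20} A. Alahmadi, R. E. L. Aldred, and C. Thomassen. Cycles in 5-connected triangulations. \emph{J. Combin. Theory, Ser. B} \textbf{140} (2020) 27--44.
\bibitem{Meta} H. L. Bodlaender, F. V. Fomin, D. Lokshtanov, E. Penninkx, S. Saurabh, and D. M. Thilikos. (Meta) Kernelization. \emph{J. ACM} \textbf{63} (2016) Article 44.
\bibitem{BSV18} G. Brinkmann, J. Souffriau, and N. Van Cleemput. On the number of hamiltonian cycles in triangulations with few separating triangles. \emph{J. Graph Theory} \textbf{87} (2018) 164--175.
\bibitem{BV21} G. Brinkmann and N. Van Cleemput. 4-connected polyhedra have at least a linear number of hamiltonian cycles. \emph{Europ. J. Combin.} \textbf{97} (2021) 103395.
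\bibitem{HST79} S. L. Hakimi, E. F. Schmeichel, and C. Thomassen. On the number of Hamiltonian cycles in a maximal planar graph. \emph{J. Graph Theory} \textbf{3} (1979) 365--370.
\bibitem{LWY22} X. Liu, Z. Wang, and X. Yu. Counting Hamiltonian cycles in planar triangulations. \emph{J. Combin. Theory, Ser. B} \textbf{155} (2022) 256--277.
\bibitem{LQ22} O.-H. S. Lo and J. Qian. Hamiltonian cycles in 4-connected planar and projective planar triangulations with few 4-separators. \emph{SIAM J. Discrete Math.} \textbf{36} (2022) 1496--1501.
\bibitem{LZ} O.-H. S. Lo and C. T. Zamfirescu. Counting cycles in planar triangulations. arXiv:2210.01190.
\bibitem{NO12} J. Ne\v{s}et\v{r}il and P. Ossona de Mendez. \emph{Sparsity}. Springer, 2012.
\bibitem{RS86} N. Robertson and P. D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory, Ser. B} \textbf{41} (1986) 92--114.
\bibitem{RST94} N. Robertson, P. D. Seymour, and R. Thomas. Quickly excluding a planar graph. \emph{J. Combin. Theory, Ser. B} \textbf{62} (1994) 323--348.
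\bibitem{Sa96} D. P. Sanders. On Hamilton cycles in certain planar graphs. \emph{J. Graph Theory} \textbf{21} (1996) 43--50.
\bibitem{Sa97} D. P. Sanders. On paths in planar graphs. \emph{J. Graph Theory} \textbf{24} (1997) 341--345.
\bibitem{ST93} P. D. Seymour and R. Thomas. Graph searching and a min-max theorem for tree-width. \emph{J. Combin. Theory, Ser. B} \textbf{58} (1993) 22--33.
\bibitem{TY94} R. Thomas and X. Yu. 4-connected projective-planar graphs are Hamiltonian. \emph{J. Combin. Theory, Ser. B} \textbf{62} (1994) 114--132.
\bibitem{Th83} C. Thomassen. A theorem on paths in planar graphs. \emph{J. Graph Theory} \textbf{7} (1983) 169--176.
\bibitem{Tu56} W. T. Tutte. A theorem on planar graphs. \emph{Trans. Amer. Math. Soc.} \textbf{82} (1956) 99--116.
\end{thebibliography}
\end{document}
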